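# The symmetry superalgebras of smooth adS₃ compactifications

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine which Lie superalgebras are generated by the Killing spinors of a smooth warped vacuum $\mathrm{adS}_3\times X$ of eleven-dimensional or type II supergravity, with $X$ closed and the fluxes arbitrary. Each chiral sector is $\mathfrak{osp}(N|2)$ with $N\le 3$, $\mathfrak{psu}(1,1|2)$, or $D(2,1;\alpha)$ with $\alpha>0$, and all of these occur. In particular, the supersymmetry is at most $(4,4)$ and there are no central terms.

## 1. Introduction and Summary

This note settles which Lie superalgebras arise from the Killing spinors of a smooth compactification to three-dimensional anti de Sitter space.

Figueroa-O'Farrill [5] computed the symmetry superalgebras of the Freund–Rubin vacua $\mathrm{adS}_n\times X$, for $n=4,5,7$, by combining the geometry of $X$ with Nahm's classification [18]. He pointed out that this method cannot handle the $\mathrm{adS}_3$ vacua of [8], whose superalgebra depends on a continuous parameter $\alpha$. Killing spinors were later shown to generate a Lie superalgebra in any background [6, 7]. Beck, Gran, Gutowski and Papadopoulos [2] then treated all warped vacua with $n\geq3$, closed $X$ and arbitrary flux. For $n\ge4$ they found that the number of supersymmetries fixes the superalgebra. For $n=3$ they obtained a list of candidates, possibly with central terms, whose role they left open. Haupt, Lautz and Papadopoulos [10] showed that there are at most sixteen supercharges in total, and that only $\mathfrak{psu}(1,1|2)$ can have central terms.

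Many of the candidates are realised locally, and several families have been classified [1, 3, 13, 15]. In those families, the solutions with more than eight supercharges of one chirality are noncompact or have sources. We show, without any ansatz, that this is unavoidable, and we decide every entry of the list.

By a *vacuum* we mean a solution of eleven-dimensional, IIA (massive or not) or IIB supergravity with metric
$$\rho^2 g_{\mathrm{adS}_3}+g_X .$$
Here $\mathrm{adS}_3$ has unit radius, $\rho$ is a positive function on $X$, and $X$ is connected, spin, compact and without boundary. All fields are smooth, globally defined, free of sources and $\mathfrak{so}_{2,2}$-invariant. The *symmetry superalgebra* $\mathfrak S$ is the one generated by the Killing spinors. It has a left and a right sector, with $2N_L$ and $2N_R$ supercharges. Our results are the following.

- **(R1)** In every vacuum $N_L\le4$ and $N_R\le4$.
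- **(R2)** There are no central terms, and $\mathfrak S=\mathfrak S_L\oplus\mathfrak S_R$. Each nonzero summand is in one of the first five rows of Table 1.
- **(R3)** Every superalgebra in those five rows occurs in IIA, in IIB and in eleven dimensions.

| $N$ | Candidate from [2, 10] | Occurs | Example of $X$ in type II |
|---|---|---|---|
| 1 | $\mathfrak{osp}(1\vert2)$ | yes | $(S^3\times S^3)/Q_8\times S^1$ |
| 2 | $\mathfrak{osp}(2\vert2)$ | yes | $(S^3\times S^3)/\mathbb Z_3\times S^1$ |
| 3 | $\mathfrak{osp}(3\vert2)$ | yes | $(S^3\times S^3\times S^1)/\mathbb Z_4$ |
| 4 | $D(2,1;\alpha)$, $\alpha>0$ | yes | $S^3\times S^3\times S^1$ |
| 4 | $\mathfrak{psu}(1,1\vert2)$ | yes | $S^3\times T^4$ |
| 4 | $D(2,1;\alpha)$, $\alpha<0$ | no | |
| 4 | $\mathfrak{psu}(1,1\vert2)$ with central terms | no | |
| 5, 6, 7, 8 | $\mathfrak{osp}(N\vert2)$ | no | |
| 6, 8 | $\mathfrak{su}(1,1\vert3)$, $\mathfrak{su}(1,1\vert4)$ | no | |
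| 7 | $G(3)$ | no | |
| 8 | $F(4)$, $\mathfrak{osp}(4^*\vert4)$ | no | |

*Table 1. Chiral symmetry superalgebras of smooth vacua $\mathrm{adS}_3\times X$ with $X$ closed.*

In our notation the even part of $\mathfrak{osp}(N|2)$ is $\mathfrak{so}_N\oplus\mathfrak{sl}_2(\mathbb R)$, and $D(2,1;1)=\mathfrak{osp}(4|2)$. The new content is (R1) and (R2). The examples in (R3) are known backgrounds and simple quotients of them.

The main tool is an averaging formula. The structure constants of a sector are encoded in a four-form, and Stokes's theorem expresses this four-form as a mean value over $X$ of the Cayley form of $\mathrm{Spin}_7$.

Section 2 describes the structure four-form and the consequences of such a formula. Section 3 treats eleven dimensions and Section 4 the type II theories. Section 5 gives the examples and assembles the proof. It also shows that central terms do occur when $X$ is noncompact.

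## 2. The symmetry superalgebra and the Cayley form

This section recalls what is known about the brackets and collects the linear algebra we need.

### 2.1. The structure four-form

Under $\mathfrak{so}_{2,2}=\mathfrak{sl}_2\oplus\mathfrak{sl}_2$ the Killing spinors split as $(\mathbb R^2\otimes W_L)\oplus(\mathbb R^2\otimes W_R)$. The two summands obey the same equations up to orientation. We fix one of them, and write $W$ for its multiplicity space and $N=\dim W$.

It is shown in [2, §§2.4, 3.3] that for closed $X$ the summands generate commuting ideals, with the following structure.

- **(S1)** $W$ is euclidean, and
$$\{\zeta\otimes v,\zeta'\otimes w\}=\langle v,w\rangle\,\zeta\zeta'+\varepsilon(\zeta,\zeta')\,K_{v\wedge w}.$$
Here $\zeta\zeta'\in S^2\mathbb R^2\cong\mathfrak{sl}_2$, and $z\mapsto K_z$ is a linear map from $\Lambda^2W$ to the Killing vectors of $X$ that preserve all the fields.
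- **(S2)** The spinorial Lie derivative along $K_z$ acts on $W$ by a skew map $A_z$, and $[K_z,K_{z'}]=K_{[A_z,z']}$.
- **(S3)** There is a four-form $\Theta$ on $W$, invariant under every $A_z$, such that
$$\langle A_z,z'\rangle=\langle z,z'\rangle+\Theta(z\wedge z').$$

We have identified $\Lambda^2W$ with $\mathfrak{so}(W)$ by $\langle A,v\wedge w\rangle=\langle Av,w\rangle$. Property (S3) is the Jacobi identity. For nonzero Romans mass that identity is assumed in [2]. We need the assumption only for the statement that the two sectors commute, since (S3) will be proved in Section 4.1.

The central terms are the nonzero $K_z$ with $A_z=0$. Modulo these, $\Theta$ determines the superalgebra.

If $N\le3$, then $\Theta=0$ and $A_z=z$, so the sector is $\mathfrak{osp}(N|2)$.

If $N=4$, orient $W$ so that $\Theta=t\,\mathrm{vol}_W$ with $t\ge0$. Then $A_z=(1\pm t)z$ on $\Lambda^\pm W$. For $t\ne1$ the sector is $D(2,1;\alpha)$ with
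$$\alpha=\frac{1-t}{1+t},\tag{1}$$
where we recall that $\alpha$ and $1/\alpha$ give isomorphic algebras. For $t=1$ it is $\mathfrak{psu}(1,1|2)$, extended by the central terms $K_z$ with $z\in\Lambda^-W$.

### 2.2. The cross product of spinors

Let $S=\mathbb R^8$ be an irreducible module of the Clifford algebra of $\mathbb R^7$, with skew generators $\tau_i$ satisfying $\tau_i^2=-1$. An isometric embedding $\eta:W\to S$ defines a map $c_\eta:\Lambda^2W\to\mathbb R^7$ by
$$c_\eta(v\wedge w)_i=\langle\eta(v),\tau_i\eta(w)\rangle .$$
It has three standard properties.

- **(C1)** There is a four-form $\Phi_\eta$ on $W$, the pull-back of the Cayley form, such that
$$\langle c_\eta(z),c_\eta(z')\rangle=\langle z,z'\rangle+\Phi_\eta(z\wedge z').$$
- **(C2)** The kernel $\mathfrak h_\eta$ of $c_\eta$ is a subalgebra of $\mathfrak{so}(W)$, proper if $N\geq2$.
- **(C3)** If $N=5$, then $c_\eta$ is onto, and there is an oriented hyperplane $V\subset W$ with $\Phi_\eta=\mathrm{vol}_V$ and $\mathfrak h_\eta=\Lambda^-V$.

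**Proof.** Clifford multiplication on a unit spinor maps $\mathbb R^7$ isometrically onto its orthogonal complement. Hence $|c_\eta(v\wedge w)|=|v\wedge w|$. A quadratic form on $\Lambda^2W$ that vanishes on simple bivectors is a four-form, which gives (C1).

The orthogonal complement of the $\tau_i$ in $\mathfrak{so}(S)$ is $\mathfrak{spin}_7$. Thus $\mathfrak h_\eta=\mathfrak{so}(W)\cap\mathfrak{spin}_7$, which gives (C2).

In five dimensions every four-form is $t\,\mathrm{vol}_V$ for some $V$ and some $t\ge0$. The form in (C1) then has eigenvalues $1+t$, $1-t$ and $1$, with multiplicities $3$, $3$ and $4$. Its rank is at most $7$, so $t=1$. ∎

### 2.3. Sectors of Cayley type

We say that a sector is of *Cayley type* if the following two conditions hold.

- **(P1)** There is a probability measure $\nu$ on a family of isometric embeddings $\eta$ with $\Theta=\int\Phi_\eta\,d\nu$. Equivalently,
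$$\langle A_z,z'\rangle=\int\langle c_\eta(z),c_\eta(z')\rangle\,d\nu .$$
- **(P2)** If $A_z=0$, then $K_z=0$.

If $N=4$, then (P1) makes $z\mapsto A_z$ positive semidefinite, so $t\le1$, and (P2) removes the central terms.

If $N\ge5$, then (P1) implies that $A_z=z$ for all $z$.

**Proof.** By (S2) and (S3), the image of $A$ is a subalgebra and equals $(\ker A)^\perp$. By (P1), $\ker A\subset\mathfrak h_\eta$ for almost every $\eta$, so the image contains $\mathfrak h_\eta^\perp\neq0$. The subalgebra generated by $\mathfrak h_\eta^\perp$ is normalised by both $\mathfrak h_\eta$ and $\mathfrak h_\eta^\perp$, so it is an ideal. Since $\mathfrak{so}(W)$ is simple, $A$ is onto. Then $\Theta$ is $\mathfrak{so}(W)$-invariant, and therefore zero. ∎

To rule out a sector of Cayley type with $N\ge5$, we may thus restrict to a five-dimensional subspace of $W$ and assume $A_z=z$.

From now on $v,w\in W$ are orthonormal and $u=v+iw$. Bilinear expressions are extended complex-bilinearly, so $\langle u,u\rangle=0$. We will use
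$$A_zu=-i\langle A_z,v\wedge w\rangle\,u+u',\qquad u'\perp v,w.\tag{2}$$
It suffices to prove (P1) for $z'=v\wedge w$ and up to a constant factor. Taking $z=z'$ then shows that the factor is $1$.

## 3. Vacua of M-theory

In this section we prove that $N\le4$ in eleven dimensions, and that for $N=4$ we have $t\le1$ and no central terms.

### 3.1. Spinor bilinears

Write the flux as $\rho^3\mathrm{vol}_{\mathrm{adS}}\wedge q+G$, with $q$ a one-form and $G$ a four-form on $X$, and put $\lambda=d\log\rho$. Of the Bianchi identity and field equations we need only
$$d(\rho^3q)=0,\qquad d{*q}=-\tfrac12G\wedge G.\tag{3}$$

Let $\gamma_1,\dots,\gamma_8$ and $\gamma=\gamma_9$ be anticommuting real symmetric $16\times16$ matrices of square $1$. Forms act by Clifford multiplication, and $\gamma q$ is regarded as the two-form $e_9\wedge q$. Each $v\in W$ corresponds to a real spinor $\xi(v)$ on $X$ satisfying [9; 10, §3.2]
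$$\nabla_i\xi=-\tfrac12\lambda_i\xi+P_i\xi,\qquad P_i=\tfrac1{12}(e_i\wedge{}-2\iota_i)(G-\gamma q),\tag{4}$$
$$(G+2\gamma q)\,\xi=6(\lambda+\rho^{-1}\gamma)\,\xi.\tag{5}$$
The map $\xi$ is an isometric embedding at each point, and
$$(K_{v\wedge w})_i=\rho\,\langle\xi(v),\gamma_i\gamma\,\xi(w)\rangle.\tag{6}$$

For a matrix $M$, let $[M]$ be the symmetric part of the bilinear form $\langle\xi(\cdot),M\xi(\cdot)\rangle$ on $W$. Only the components of $M$ of degree $0,1,4,5,8,9$ contribute. Set
$$\delta=[1],\quad s=[\gamma],\quad a_i=[\gamma_i],\quad \phi_{ijk}=[\gamma_{ijk}\gamma],\quad Y_{ijkl}=[\gamma_{ijkl}].$$
These bilinears satisfy
$$d(\rho s)=-\tfrac13\rho\,\big(\delta\,q+[\gamma\,\iota_iG]\,e_i\big),\tag{7}$$
$$d(\rho^3s)=2\rho^2a-\delta\,\rho^3q,\tag{8}$$
$$\operatorname{div}(\rho^5a)=-4\rho^4s,\tag{9}$$
$$d(\rho^3\phi)+2\rho^2Y=\rho^3(\pm\delta\,{*G}-s\,G),\tag{10}$$
where the sign depends on the orientation. For a single spinor such identities are due to Martelli and Sparks [17]. The coefficients matter to us, so we derive them.

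**Proof.** For symmetric $M$, equation (4) gives $\nabla_i[M]=-\lambda_i[M]+2[MP_i]$. The choice $M=\gamma$ gives (7). Multiplying (5) by $\gamma\gamma_i$ gives
$$[\gamma\,\iota_iG]=2q_i\delta+6\lambda_is-6\rho^{-1}a_i,$$
which turns (7) into (8).

Next, $\sum_i[\gamma_iP_i]=-\frac13[G]$, while (5) gives $[G]=6\lambda\cdot a+6\rho^{-1}s$. This proves (9).

Finally, let $L$ be a set of four indices, and let $G_k$ be the part of $G$ with $k$ indices in $L$. On a monomial with $k$ indices in $L$, the operator $\sum_{i\in L}\gamma_i(e_i\wedge{}-2\iota_i)$ is multiplication by $4-3k$. Dropping the terms of skew degree, we get
$$\begin{aligned}(d\phi+\lambda\wedge\phi)_L&=\tfrac16\big[\gamma_L\gamma\,(4G_0-2G_2-8G_4-4\gamma q)\big]\\&=\big[\gamma_L\gamma\,(G_0-G_4)\big]-\tfrac13\big[\gamma_L\gamma\,(G+2\gamma q)\big].\end{aligned}$$
The first term is $(\pm\delta\,{*G}-sG)_L$. By (5), the second is $-2(\lambda\wedge\phi+\rho^{-1}Y)_L$. This proves (10). ∎

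### 3.2. An inequality for the traceless bilinears

Separate the traces by writing $s=\sigma\delta+s_0$ and $a=b\,\delta+a_0$. We claim that at every point
$$|a_0|^2\ge\tfrac N2|s_0|^2.\tag{11}$$

**Proof.** Regard $B=(a,s)$ as an $\mathbb R^9$-valued quadratic form, with mean $\bar B=(b,\sigma)$ and traceless part $B_0$. The identity $\sum_{I=1}^9\langle\xi,\gamma_I\xi\rangle^2=|\xi|^4$, which defines the Hopf map $S^{15}\to S^8$, says that $|B(v,v)|=1$ for unit $v$. Averaging over the unit sphere of $W$ gives $|\operatorname{tr}B|^2+2|B|^2=N(N+2)$, that is,
$$|a_0|^2+|s_0|^2=\tfrac12N(N+2)(1-|\bar B|^2).$$
In an orthonormal basis $v_j$ that diagonalises $s$,
$$|s_0|^2\le\sum_j|B_0(v_j,v_j)|^2=N(1-|\bar B|^2).$$
Comparing the two gives (11). ∎

On the other hand, (8) and (9) give
$$\operatorname{div}\big(\rho^8\langle s_0,a_0\rangle\big)=2\rho^7\big(|a_0|^2-2|s_0|^2\big).$$
Integrate this over $X$ and use (11). If $N\ge5$, then $s_0=0$. If $N=4$, then $|a_0|^2=2|s_0|^2$ everywhere.

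We now deal with the case where $N=4$ and $s_0\not\equiv0$. We claim that $t\le1$ and that there are no central terms.

**Proof.** Put $y=\rho^3s_0$. By (8), $|dy|^2=8\rho^{-2}|y|^2$.

Let $I_1,I_2,I_3\in\Lambda^+W$ be anticommuting complex structures, and let $J\in\Lambda^-W$ be any complex structure. Set $T_k=\frac12K_{I_k}$ and $Z=\frac12K_J$. For a unit $x\in\mathbb R^3$, the bivectors $\frac12(x^kI_k\pm J)$ are simple and of unit norm. By (6) and Cauchy–Schwarz, $|x^kT_k\pm Z|\le\rho$, so $|x^kT_k|^2\le\rho^2-|Z|^2$. It follows that
$$\sum_k|T_ky|^2\le(\rho^2-|Z|^2)\,|dy|^2 .$$
Equivariance gives $T_ky=\frac12(1+t)(yI_k-I_ky)$. Since $y$ is symmetric and traceless, $\sum_k|yI_k-I_ky|^2=8|y|^2$. On the open set where $y\ne0$ we therefore have
$$(1+t)^2\le4\big(1-\rho^{-2}|Z|^2\big).$$
Hence $t\le1$. If $t=1$, the Killing vector $Z$ vanishes on an open set, and so it vanishes identically. ∎

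This argument uses the exact coefficient in (6), which can be checked directly. For spinors $\xi_+,\xi'_-$ of opposite $\gamma$-chirality, the vector $\langle\xi_+,\gamma_i\xi'_-\rangle$ has length $|\xi_+||\xi'_-|$. Hence (6) gives $a(v,w)\cdot K_{v\wedge w}=\frac12\rho\,(s(w,w)-s(v,v))$. By (8) this says $K_{v\wedge w}\,y(v,w)=y(w,w)-y(v,v)$, as (S3) requires.

### 3.3. The averaging formula

Suppose now that $s_0=0$ and $N\geq2$. We show that the sector is of Cayley type.

By (8), $a_0=0$ as well, so $|b|^2+\sigma^2=1$. Every $\xi(v)$ then lies in the eight-dimensional $+1$ eigenspace $S$ of the involution $b+\sigma\gamma$. Put $\kappa=|b|$ and $U=\{\kappa>0\}$. Outside $U$ all the spinors have the same chirality, so all the $K_z$ vanish there. Since $K_{v\wedge w}$ is a nonzero Killing vector, $U$ is dense.

On $U$ take $e_8=b/\kappa$. The matrices $\tau_i=\gamma_i(\kappa\gamma-\sigma\gamma_8)$, for $i\le7$, make $S$ a Clifford module for $e_8^\perp$. Define forms on $e_8^\perp$ by $\Omega_{ijk}=[\tau_{ijk}]$ and $\Omega'_{ijkl}=[\tau_{ijkl}]$. Matrices that anticommute with $b+\sigma\gamma$ have vanishing bilinears, and so
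$$K_z=\rho\kappa\,c_\xi(z),\qquad\phi=-\kappa\,\Omega,\qquad Y=\Omega'+\sigma\,\Omega\wedge e_8.\tag{12}$$

The unit vector $R=c_\xi(v\wedge w)$ satisfies $R^i\tau_i\,\xi(u)=i\xi(u)$. The stabiliser of $\xi(u)$ in $\mathrm{Spin}_7$ is $\mathrm{SU}_3$. The form $\Omega_u=\Omega(u,u)$ is the corresponding complex volume form on $R^\perp$, of constant norm, and $\Omega'(u,u)=i\,\Omega_u\wedge R$.

Consider the following smooth forms on $X$:
$$\theta=\rho^2b,\qquad\Psi=\rho^3\phi(u,u),\qquad\psi=-2\rho^2Y(u,u).$$
By (3) and (8), $\theta$ is closed. Since $\delta(u,u)=s(u,u)=0$, equation (10) gives $\psi=d\Psi$. Cartan's formula and Stokes's theorem now give
$$\int_X\theta\wedge\bar\psi\wedge\mathcal L_{K_z}\Psi=\int_X\theta\wedge\bar\psi\wedge\iota_{K_z}\psi .\tag{13}$$

Both integrands vanish outside $U$. On $U$, the form $\theta\wedge\bar\psi$ is a constant multiple of $\rho^4\kappa\,e_8\wedge\bar\Omega_u\wedge R$. Its wedge product with $\Omega(u',u)$ vanishes for $u'\perp v,w$, because $\mathrm{SU}_3$ fixes no nonzero spinor orthogonal to $\xi(v)$ and $\xi(w)$. Modulo terms that drop out of (13), equations (2) and (12) thus give
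$$\mathcal L_{K_z}\Psi\equiv2i\rho^3\kappa\,\langle A_z,v\wedge w\rangle\,\Omega_u,\qquad\iota_{K_z}\psi\equiv2i\rho^3\kappa\,\langle c_\xi(z),R\rangle\,\Omega_u .$$
Equation (13) becomes
$$\langle A_z,v\wedge w\rangle\int_U\rho^7\kappa^2\,\mathrm{vol}=\int_U\langle c_\xi(z),c_\xi(v\wedge w)\rangle\,\rho^7\kappa^2\,\mathrm{vol},\tag{14}$$
which is (P1). If $A_z=0$, then (P1) with $z'=z$ forces $c_\xi(z)=0$ on $U$, so $K_z=0$. This is (P2).

### 3.4. Five internal spinors

We can now show that $N\le4$.

**Proof.** Suppose $N\ge5$. Then $s_0=0$ and the sector is of Cayley type. By Section 2.3 we may take $\dim W=5$ and $A_z=z$. By (C3) and (12), the $K_z$ span $e_8^\perp$ on $U$. Hence $U$ is foliated by local $\mathfrak{so}_5$-orbits with isotropy $\mathfrak h_\xi$. The functions $\rho,\sigma,\kappa$ and the unit normal $e_8$ are invariant.

We first identify the leaves. On a round $S^7$, the Killing spinors with a given Killing constant form an eight-dimensional half-spin representation of $\mathfrak{so}_8$, and their values at a point are arbitrary. By Schur's lemma, the Killing vector $\langle\eta,\tau_i\eta'\rangle e_i$ acts on this space as a nonzero multiple of $\eta\wedge\eta'$. The multiple is proportional to the Killing constant.

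Fix $x\in U$ and identify its Clifford module with the one at a base point of the sphere. Let $\eta(v)$ be the Killing spinor with initial value $\xi(v)_x$. Choose the radius and the sign of the Killing constant so that $\rho(x)\kappa(x)\,c_\eta(z)$ acts as $z$. The leaf and the sphere then carry locally transitive $\mathfrak{so}_5$-actions with the same isotropy, so they are locally equivariantly diffeomorphic. The metrics and the forms $\Omega,\Omega'$ are equivariant and agree at one point, so they agree everywhere. The Killing spinor equation on the sphere now gives $d\Omega=f_1\Omega'$ along the leaves, for a scalar function $f_1$.

Next consider the flow of $e_8$. It commutes with the $K_z$, so it maps leaves to leaves and preserves $\mathfrak h_\xi$. By (C3) it preserves $\Phi_\xi$, and by (C1) and (12) it is a homothety between leaves. It therefore carries the family $\eta(v)$ on one leaf to an equivariant isometric family of Killing spinors on the next, with the same sign of the Killing constant. Under $\mathfrak{so}_5$ these spinors decompose as $\mathbf5\oplus\mathbf1\oplus\mathbf1\oplus\mathbf1$, so such a family is unique up to sign. Hence $\mathcal L_{e_8}\Omega=f_2\Omega$ for a scalar function $f_2$.

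The left-hand side of (10) thus has the form $f_3\Omega'+f_4\,e_8\wedge\Omega$, with $f_3$ and $f_4$ scalar. Evaluating (10) on $(u,u)$ gives $f_3=f_4=0$. Evaluating it on $(v,v)$ then gives $\pm{*G}=\sigma G$. Since $|\sigma|<1$ on the dense set $U$, we conclude that $G=0$.

Equation (7) now reads $\rho q=-3\,d(\rho\sigma)$, and (3) says that $q$ is coclosed. Integration by parts gives $\int_X\rho|q|^2\,\mathrm{vol}=0$, so $q=0$. Then (5) becomes $(\lambda+\rho^{-1}\gamma)\xi=0$. This is impossible, because the square of this matrix is $|\lambda|^2+\rho^{-2}>0$. ∎

The bound $N\le4$ also holds for IIA vacua with zero Romans mass. Such a vacuum lifts to eleven dimensions over each contractible open subset of $X$, and the lifts differ on overlaps by shifts of the eleventh coordinate. Every tensor used above is invariant under the generator $\partial$ of this coordinate. For an invariant top form $\omega$ we replace $\int\omega$ by $\int_X\iota_\partial\omega$. Stokes's theorem still holds, because $\iota_\partial d=-d\iota_\partial$ on invariant forms.

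## 4. Vacua of type II supergravity

We now show that every type II sector is of Cayley type, and again that $N\le4$. We use the string frame, with dilaton $\varphi$, internal three-form $H$ and $d_H=d-H\wedge$. Upper signs refer to IIA and lower signs to IIB.

Let $\gamma_1,\dots,\gamma_7$ be imaginary skew gamma matrices of square $1$, and put $\tau_i=i\gamma_i$. Each $v\in W$ corresponds to a pair of real spinors $\chi_1(v),\chi_2(v)$ on $X$. The matrix $\chi_1(v)\chi_2(w)^T$ is represented, up to constant factors, both by an even form $\Psi_+(v,w)$ and by an odd form $\Psi_-(v,w)$. We use the following known consequences of supersymmetry.

- **(T1)** [16, (2.4), (2.6)] There are functions $\kappa_j\geq0$, independent of $v$, with $|\chi_j(v)|^2=\rho\kappa_j|v|^2$ and $\kappa_1+\kappa_2=1$. If the Romans mass is nonzero, then $\kappa_1=\kappa_2$.
- **(T2)** [16, (2.6)] The form
$$d_H\big(\rho^2e^{-\varphi}\Psi_\pm(v,v)\big)\mp2\rho\,e^{-\varphi}\Psi_\mp(v,v)$$
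is $|v|^2$ times a form independent of $v$.
- **(T3)** [19] Let $(\epsilon_1,\epsilon_2)$ be a ten-dimensional Killing spinor, and let $K$ and $\tilde K$ be the suitably normalised sum and difference of its two Dirac currents. With the ten-dimensional $H$ and the Ramond–Ramond polyform $F$,
$$d\tilde K=\iota_KH,\qquad d_H(e^{-\varphi}\epsilon_1\otimes\bar\epsilon_2)=-(\iota_K+\tilde K\wedge)F .$$

We polarise (T3), take the $\mathfrak{sl}_2$-invariant part and restrict it to $X$. Up to a common numerical factor, $K_z=K^1_z+K^2_z$ and $\tilde K_z=K^1_z-K^2_z$, where
$$(K^1_{v\wedge w})_i=\langle\chi_1(v),\tau_i\chi_1(w)\rangle,\qquad(K^2_{v\wedge w})_i=\mp\langle\chi_2(v),\tau_i\chi_2(w)\rangle .$$
Writing $\mathcal K_z=\iota_{K_z}+\tilde K_z\wedge$, we obtain
$$d\tilde K_z=\iota_{K_z}H,\qquad\text{and hence}\qquad\{d_H,\mathcal K_z\}=\mathcal L_{K_z}.\tag{15}$$
We also obtain, up to a nonzero constant,
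$$d_H\big(e^{-\varphi}(\Psi_\pm(v,w)-\Psi_\pm(w,v))\big)\propto\mathcal K_{v\wedge w}F|_X.\tag{16}$$

Where $\kappa_j>0$, we write $c_j$ for the cross product of the isometric embedding $\chi_j/\sqrt{\rho\kappa_j}$.

### 4.1. The averaging formula

Suppose first that $\kappa_1\kappa_2\not\equiv0$. Put
$$\Psi=\rho^2e^{-\varphi}\Psi_\pm(u,u),\qquad\psi=\pm2\rho\,e^{-\varphi}\Psi_\mp(u,u).$$
By (T2), $\psi=d_H\Psi$.

The Mukai pairing $(\omega,\omega')$ is the top-degree part of the wedge product of $\omega$ with the reversal of $\omega'$. The operator $d_H$ can be integrated by parts in this pairing, so (15) gives
$$\int_X(\bar\psi,\mathcal L_{K_z}\Psi)=\int_X(\bar\psi,\mathcal K_z\psi).\tag{17}$$
For forms of given opposite parities, the pairing is a constant multiple of $\operatorname{tr}(\omega\,\omega'^T)\,\mathrm{vol}$. We can therefore evaluate both sides with the matrix $M=\chi_1(u)\chi_2(u)^T$.

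For the left-hand side, (2) gives
$$\operatorname{tr}\big(\bar M(\mathcal L_{K_z}M)^T\big)=-8i\rho^2\kappa_1\kappa_2\,\langle A_z,v\wedge w\rangle .$$
For the right-hand side, we have $\mathcal K_z\omega=K^1_z\,\omega-(-1)^{\deg\omega}\omega\,K^2_z$ in terms of Clifford products with the $\gamma_i$. The form $\psi$ is odd in IIA and even in IIB, and this sign cancels the one in $K^2$. In both theories, then, $\mathcal K_z$ sends $M$ to
$$M'=\rho\kappa_1\big(c_1(z)\chi_1(u)\big)\chi_2(u)^T+\rho\kappa_2\,\chi_1(u)\big(c_2(z)\chi_2(u)\big)^T .$$
Since $\chi_j(u)^\dagger\gamma_i\chi_j(u)=2\rho\kappa_j\,c_j(v\wedge w)_i$, we find
$$\operatorname{tr}(\bar MM'^T)=4\rho^3\kappa_1\kappa_2\sum_j\kappa_j\langle c_j(z),c_j(v\wedge w)\rangle .$$

Let $\mu$ be the probability measure on $X$ proportional to $\rho^5e^{-2\varphi}\kappa_1\kappa_2\,\mathrm{vol}$. Equation (17) becomes
$$\langle A_z,v\wedge w\rangle=C\int_X\sum_{j=1}^2\kappa_j\langle c_j(z),c_j(v\wedge w)\rangle\,d\mu,\tag{18}$$
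where the constant $C$ does not depend on the background. As in Section 2.3, $C=1$, and (P1) follows. If $A_z=0$, then $c_1(z)=c_2(z)=0$ on the open set where $\kappa_1\kappa_2>0$. Hence $K_z=0$, which is (P2).

Property (S3) was used only to evaluate $C$. In IIA this can be done in a massless example, such as $\mathrm{adS}_3\times S^3\times T^4$ with Ramond–Ramond flux. So (18) also proves (S3) when the Romans mass is nonzero.

Now suppose that $\kappa_1\kappa_2\equiv0$. Since $X$ is connected, one of the two spinors vanishes identically, say $\chi_2$. The gravitino equation then says that $\chi=\chi_1$ is parallel for a metric connection with torsion: $\nabla_i\chi=\frac14\iota_iH\cdot\chi$. Thus each $K_z$ has constant length and $dK_z=\iota_{K_z}H$. The spinorial Lie derivative is
$$\mathcal L_{K_z}\chi=\tfrac12\,\iota_{K_z}H\cdot\chi=\tfrac14(K_zH+HK_z)\chi .$$

Let $x$ be a critical point of $\varphi$. At $x$ the dilatino equation says that the ten-dimensional three-form annihilates $\epsilon_1$. Its $\mathrm{adS}_3$ component acts on $\chi$ as a scalar, so $H\chi(v)=h\chi(v)$ with $h$ independent of $v$. The matrix $H$ is symmetric, and therefore
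$$\chi(w)^T\mathcal L_{K_z}\chi(v)=\tfrac12h\,\chi(w)^TK_z\,\chi(v)\quad\text{at }x .$$
This is (P1), with the measure concentrated at $x$. If $A_z=0$, then $K_z$ vanishes at $x$, and hence everywhere. This is (P2).

### 4.2. Five internal spinors

It remains to show that $N\le4$.

**Proof.** If $N\geq5$, we may again take $\dim W=5$ and $A_z=z$. We use the following observation twice. Let $\beta_z$ be an equivariant family of one-forms with $\iota_{K_z}\iota_{K_z}d\beta_z$ replaced by the stronger condition $\iota_{K_z}d\beta_z=0$. Then $\beta_z(K_z)=0$.

Indeed, $\mathcal L_{K_z}\beta_z=\beta_{[z,z]}=0$, so $\beta_z(K_z)$ is constant on $X$. By equivariance it is an invariant quadratic form on $\mathfrak{so}_5$, hence a multiple of $|z|^2$. Since $\dim\mathfrak{so}_5>\dim X$, some $K_z$ with $z\neq0$ has a zero, so the multiple vanishes.

By (15) the observation applies to $\tilde K_z$, and gives $|K^1_z|=|K^2_z|$ for all $z$. Hence $\kappa_1=\kappa_2=\frac12$, and at each point $c_1$ and $c_2$ have the same kernel $\mathfrak h=\Lambda^-V$.

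The $K_z$ with $z\in\mathfrak h$ vanish at that point. So $\mathfrak h$ acts on the spinor fibre $\mathbb R^8$, and $\chi_1,\chi_2$ are $\mathfrak h$-equivariant. The fibre contains $W=V\oplus\mathbb R$, and there is no room in it for a second copy of $V$. Thus $\chi_2|_V=\chi_1\circ p$ for an isometry $p$ of $V$ commuting with $\Lambda^-V$, and both $\chi_j(V^\perp)$ are orthogonal to $\chi_1(V)$. We can write $p=\cos\vartheta+\sin\vartheta\,I$, with $I\in\Lambda^+V$ a complex structure. At the chosen point,
$$K^2_z=\mp K^1_{pzp^{-1}}\quad\text{for }z\in\Lambda^2V,\qquad K^1_I\neq0.\tag{19}$$

In IIB, consider the one-forms
$$(m_{v\wedge w})_i=e^{-\varphi}\big(\langle\chi_1(v),\tau_i\chi_2(w)\rangle-\langle\chi_1(w),\tau_i\chi_2(v)\rangle\big).$$
The lowest components of (16) are $\iota_{K_z}F_1=0$ and $dm_z\propto\iota_{K_z}F_3+\tilde K_z\wedge F_1$. Since $\tilde K_z(K_z)=0$, they imply $\iota_{K_z}dm_z=0$, and so $m_z(K_z)=0$.

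At the chosen point $m_I=2e^{-\varphi}\cos\vartheta\,K^1_I$ and $K_I=2K_I^1$. Hence $\cos\vartheta=0$ and $p=\pm I$. By (19), $K_z$ then vanishes at the point for every $z\in\Lambda^+V$ orthogonal to $I$. These $z$ generate $\Lambda^+V$, so $K_I$ vanishes there too. This contradicts (19).

In IIA, consider the functions
$$m_{v\wedge w}=e^{-\varphi}\big(\langle\chi_1(v),\chi_2(w)\rangle-\langle\chi_1(w),\chi_2(v)\rangle\big).$$
By (16), $dm_z\propto\iota_{K_z}F_2+F_0\tilde K_z$. At each point $m$, regarded as an element of $\Lambda^2W$, is a multiple of $I$.

Choose a point where $|m|^2$ is maximal, and fix $I$ to be the complex structure at that point. Then $dm_I=0$ there, and this also holds if $m\equiv0$. By (19), $K_I=0$ and $\tilde K_I=2K^1_I\ne0$ at the same point. Hence $F_0=0$, and this case was excluded at the end of Section 3. ∎

The IIB part of this argument is local. It extends to arbitrary internal spaces the nonexistence result obtained in [15] for foliations by a squashed $\mathbb{CP}^3$.

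## 5. Supersymmetries of adS₃ vacua

We first realise the surviving superalgebras, then show that compactness cannot be dropped, and finally collect the results.

### 5.1. Compact examples

The following backgrounds have only Neveu–Schwarz flux and constant dilaton. They solve both type II theories, and they lift to eleven dimensions on $X\times S^1$.

For $X=S^3\times T^4$ each sector is $\mathfrak{psu}(1,1|2)$. For $X=S^3\times S^3\times S^1$ each sector is $D(2,1;\alpha)$, where $\alpha$ is the ratio of the squared radii of the two spheres and takes any positive value [4, 8].

In the second background, the R-symmetry group $\mathrm{SU}_2\times\mathrm{SU}_2$ of one sector acts freely on $S^3\times S^3$ by translations. It acts on $W\cong\mathbb H$ by $x\mapsto g_1x\bar g_2$. The diagonal $\mathbb Z_3$ fixes $\mathbb C\subset\mathbb H$, and the diagonal quaternion group $Q_8$ fixes $\mathbb R$. The quotients are smooth and have $N=2$ and $N=1$, respectively.

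For $N=3$ we use a free variant of the orbifold in [20]. Take equal radii, and consider the map
$$(g_1,g_2,\theta)\mapsto(g_2,-g_1,-\theta).$$
It generates a free $\mathbb Z_4$-action that preserves the metric, the flux and the orientation. A spin lift acts orthogonally on $W$, commutes with the diagonal $\mathrm{SU}_2$ and exchanges the two factors. It is therefore quaternionic conjugation, up to sign. Choose the lift that fixes $\operatorname{Im}\mathbb H$. Its fourth power is $\pm1$ and fixes a Killing spinor, so it is the identity. The quotient is a smooth vacuum with $N=3$.

### 5.2. A noncompact example with central terms

Noncompact solutions with $N>4$ or $\alpha<0$ appear in [1, 3, 13, 15]. Central terms also occur once $X$ is noncompact. Take $\rho=1$ and $X=S^3\times T^3\times\mathbb R$, with the sphere of radius $r<1$. Let the three-form and the dilaton be
$$2\,\mathrm{vol}_{\mathrm{adS}}+\tfrac2r\,\mathrm{vol}_{S^3},\qquad\varphi=x\sqrt{r^{-2}-1},$$
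where $x$ is the coordinate on $\mathbb R$. This is a parallelisable background of the kind studied in [12]. It is an analytic continuation of the intersecting fivebrane geometry, whose superalgebra is discussed in [11, 14].

The connection with torsion is flat. The dilatino operator is a sum of three anticommuting terms and has square zero, so it annihilates half of the parallel spinors. Thus $N=4$.

The $K_z$ are parallel, so they lie in $\mathfrak{su}_2\oplus\mathbb R^4$. Translations act trivially on $W$, which forces $t=1$. In the notation of Section 3.2, the $T_k$ span $\mathfrak{su}_2$ and act on $W$ as complex structures, so $|T_k|=r$. By (C1), $|T_k|^2+|Z|^2=1$. Hence $|Z|^2=1-r^2>0$ for every $J$, and the sector has a three-dimensional centre.

### 5.3. The list of superalgebras

Sections 3.4 and 4.2 prove (R1). For $N\le3$ the sector is $\mathfrak{osp}(N|2)$, by Section 2.1. For $N=4$, Sections 3.2, 3.3 and 4.1 give $t\le1$ and exclude central terms. By (1), the sector is then $\mathfrak{psu}(1,1|2)$ or $D(2,1;\alpha)$ with $\alpha>0$. The two sectors commute and have trivial centres, so their sum is direct. This proves (R2), and Section 5.1 proves (R3).

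We end with the parameter that group theory could not fix in [5]. For any $N=4$ sector of Cayley type, and in particular for all those of type II, equations (14) and (18) give
$$\frac{1-\alpha}{1+\alpha}=\int\Phi_\eta(v_1,v_2,v_3,v_4)\,d\nu ,$$
where $v_1,\dots,v_4$ is an oriented orthonormal basis of $W$. Thus $\alpha$ is determined by the mean value of the Cayley form on the four-plane of internal spinors. We have not determined which pairs $(\mathfrak S_L,\mathfrak S_R)$ occur together, nor treated $\mathrm{adS}_2$.

## References

1. C Bachas, E D'Hoker, J Estes and D Krym, *M-theory solutions invariant under $D(2,1;\gamma)\oplus D(2,1;\gamma)$*, arXiv:1312.5477.
2. S Beck, U Gran, J Gutowski and G Papadopoulos, *All Killing superalgebras for warped AdS backgrounds*, arXiv:1710.03713.
3. G Dibitetto, G Lo Monaco, A Passias, N Petri and A Tomasiello, *AdS₃ solutions with exceptional supersymmetry*, arXiv:1807.06602.
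4. S Elitzur, O Feinerman, A Giveon and D Tsabar, *String theory on $AdS_3\times S^3\times S^3\times S^1$*, hep-th/9811245.
5. JM Figueroa-O'Farrill, *On the supersymmetries of anti de Sitter vacua*, hep-th/9902066.
6. JM Figueroa-O'Farrill, E Hackett-Jones and G Moutsopoulos, *The Killing superalgebra of ten-dimensional supergravity backgrounds*, hep-th/0703192.
7. JM Figueroa-O'Farrill, P Meessen and S Philip, *Supersymmetry and homogeneity of M-theory backgrounds*, hep-th/0409170.
8. JP Gauntlett, RC Myers and PK Townsend, *Supersymmetry of rotating branes*, hep-th/9809065.
9. J Gutowski and G Papadopoulos, *Supersymmetry of AdS and flat backgrounds in M-theory*, arXiv:1407.5652.
10. AS Haupt, S Lautz and G Papadopoulos, *A non-existence theorem for $N>16$ supersymmetric AdS₃ backgrounds*, arXiv:1803.08428.
11. N Itzhaki, D Kutasov and N Seiberg, *I-brane dynamics*, hep-th/0508025.
12. T Kawano and S Yamaguchi, *Dilatonic parallelizable NS-NS backgrounds*, hep-th/0306038.
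13. A Legramandi, G Lo Monaco and NT Macpherson, *All $\mathcal N=(8,0)$ AdS₃ solutions in 10 and 11 dimensions*, arXiv:2012.10507.
14. H Lin and J Maldacena, *Fivebranes from gauge theory*, hep-th/0509235.
15. NT Macpherson and A Ramirez, *AdS₃ vacua realising $\mathfrak{osp}(n|2)$ superconformal symmetry*, arXiv:2304.12207.
16. NT Macpherson and A Tomasiello, *$\mathcal N=(1,1)$ supersymmetric AdS₃ in 10 dimensions*, arXiv:2110.01627.
17. D Martelli and J Sparks, *G-structures, fluxes and calibrations in M-theory*, hep-th/0306225.
18. W Nahm, *Supersymmetries and their representations*, Nucl. Phys. **B135** (1978), 149–166.
19. A Tomasiello, *Generalized structures of ten-dimensional supersymmetric solutions*, JHEP **03** (2012), 073.
20. S Yamaguchi, Y Ishimoto and K Sugiyama, *AdS₃/CFT₂ correspondence and space-time $N=3$ superconformal algebra*, JHEP **02** (1999), 026.
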